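\documentclass{amsart}
\usepackage{mathptmx}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand {\Fa}    {\mathcal{F}}
\newcommand {\real}  {\mathbb{R}}
\newcommand {\bool}  {\mathbb{B}}
\newcommand {\Sec}   {\operatorname{Sec}}
\newcommand {\Map}   {\operatorname{Map}}
\newcommand {\rot}   {\operatorname{rot}}
\newcommand {\GL}    {GL^+_n(\real)}
\newcommand {\ovz}   {\overline{Z}}

\begin{document}

\title{Positive Topological Field Theories and the $h$-Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a dichotomy for local fields, that is, for arbitrary diffeomorphism
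invariant sheaves on oriented manifolds of dimension at least two.
Either the fields satisfy the $h$-principle on all compact manifolds, closed
ones included, or their states on an annulus contain both an infinite ascending
and an infinite descending chain. The two cases exclude each other.
In particular, a sheaf with finitely many states satisfies the $h$-principle.
This classifies the Boolean positive topological field theories (TFTs) of
finite-state local fields in every dimension at least three: they are exactly
the supports of Quinn's finite homotopy theories. It also shows that the existence
of local fields can distinguish an exotic sphere from the standard one, or two
homeomorphic $4$-manifolds from each other, only if there are infinitely many
states and propagation along cylinders is irreversible.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

A positive topological field theory (TFT), as defined by M. Banagl in \cite{banagl},
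is built from a system of fields on manifolds, an action on these fields, and a
complete semiring in which the contributions of all fields are added. No measure is
needed, and nothing cancels. Such theories depart from Atiyah's axioms \cite{atiyah}
in two ways: their state modules need not be finitely generated, and a cylinder
need not act as the identity. Both liberties are taken in Banagl's theory of fold
maps \cite{banaglexotic}, which recognizes exotic spheres. At the other extreme,
\cite{banagl} names the finite gauge theories of D. Freed and F. Quinn
\cite{freedquinn}, \cite{quinn} as a source of finitely generated state modules.
Two questions suggest themselves. Do all finite theories come from gauge theory?
Are the two departures from Atiyah's axioms really needed in order to see smooth
structure? We give affirmative answers for Boolean theories of local fields.
They follow from a necessary and sufficient condition for the $h$-principle.

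By \emph{local} we mean that the fields form a sheaf of sets $\Fa$ on oriented smooth
$n$-manifolds. Nothing else is assumed: the fields need not be cut out by an open
differential relation, and they carry no topology. Over the Boolean semiring and
with the trivial action, the state sum $Z_W (f)$ records whether a germ $f$ of a
field along $\partial W$ extends over the compact manifold $W$. This is also the
zero pattern of every other positive TFT built on $\Fa$. There is a homotopy
theoretic obstruction to extending $f$, and one says that $\Fa$ satisfies the
\emph{$h$-principle} if it is the only obstruction.

We compare boundary conditions in the way that words are compared in automata theory.
Let $a$ and $b$ be germs of fields along a compact $(n-1)$-manifold which agree near
its boundary. Write $a\preceq b$ if, wherever $a$ occurs in a boundary condition
that extends, the boundary condition still extends after $a$ is replaced by $b$.
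The equivalence classes of this preorder are the \emph{states}. We call $\Fa$
\emph{finite-state} if each compact $(n-1)$-manifold has finitely many states, once
the germ near its boundary is fixed. Our main result, Theorem \ref{thm.main}, says
that for every sheaf of fields in dimension $n\geq 2$ the following are equivalent.
\begin{enumerate}
\item The $h$-principle holds on all compact $n$-manifolds.
\item Propagation along cylinders is a symmetric relation.
\item The preorder $\preceq$ is symmetric.
\item There is no infinite strictly ascending chain of states on the annulus
  $[0,1]\times S^{n-2}$.
\item There is no infinite strictly descending chain of states on the annulus.
\end{enumerate}
The substance is that each of (4) and (5) implies (1). A finiteness condition on
one $(n-1)$-manifold thus forces the $h$-principle on all $n$-manifolds.
Conversely, every local geometry that is rigid in this sense, for whatever reason,
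has infinitely many nested obstructions on a single annulus with fixed ends.

For field theory there are two consequences. In dimension $n\geq 3$, the Boolean
theory of a finite-state sheaf is the support of Quinn's finite total homotopy theory
for a tangential structure with finite homotopy groups, and every such structure
occurs (Corollary \ref{cor.classification}). The same holds if finiteness is
assumed only on closed manifolds, together with Atiyah's cylinder axiom. This step
uses the classification of finite simple groups. Second, if $\Fa$ has a field on just
one of two homotopy spheres of dimension $n$, or on just one of two orientedly
homeomorphic closed $4$-manifolds, then all five conditions fail
(Corollary \ref{cor.exotic}).

Boolean TFTs of dimension one, with defects, are closely related to finite automata
\cite{gikkl}. M. S. Im and M. Khovanov have pointed to the absence of results in
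higher dimensions \cite{imkhovanov}. For local fields, our theorem shows that
dimension one is exceptional: from dimension two on, finite-state propagation
is always reversible. For theories with values in vector spaces, D. Reutter has shown
that semisimple theories do not see oriented exotic $4$-manifolds \cite{reutter}, and
B. Gripaios and O. Randal-Williams that no theory sees the Milnor sphere \cite{grw}.
Some other exotic spheres are detected by the twisted finite path integrals of
Reutter and C. Schommer-Pries \cite{rsp}. Corollary \ref{cor.exotic}
concerns a different class of theories and applies to all exotic spheres at once.

On manifolds without closed components, and with free boundary, the $h$-principle for
sheaves is due to M. Gromov, A. Phillips and A. Haefliger
\cite{gromov}, \cite{haefliger1}, \cite{haefliger2}. We use it in
Section \ref{sec.formal}. The idea that an invertibility property carries such a
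result over to closed manifolds is known, see A. Kupers \cite{kupers}, and the
implication from (2) to (1) is an instance of it. The new task is to derive
invertibility from a chain condition. Section \ref{sec.curves} shows that
regularly homotopic immersed curves in a disc can be pushed forward to a common
curve. This is a planar case of the flexibility of fold maps discovered by
Y. Eliashberg \cite{eliashberg}; we prove it directly. In Section \ref{sec.dichotomy}
it turns a maximal state into a greatest one, and a greatest state is then used to undo
an arbitrary push. Its role resembles that of the universal holes and overtwisted discs
of M. S. Borman, Eliashberg and E. Murphy \cite{bem}, except that it comes from the
chain condition and not from a model. An algebraic precedent is the
fact that a finite pregroup is a group \cite{buszkowski}.
Sections \ref{sec.finite} and \ref{sec.exotic} draw the consequences, and
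Section \ref{sec.examples} gives examples on both sides of the dichotomy.

We do not classify the values of nontrivial actions. Some restriction on them would be
necessary, since the tautological action of \cite{banagl} remembers the bordism
itself. For this reason we make no assertion about the particular theory of
\cite{banaglexotic}. We also leave open whether, for $n\geq 3$, finiteness on closed
manifolds alone implies the $h$-principle.

Throughout, manifolds are smooth and oriented, and $n\geq 2$ is the dimension of the
bordisms. We put $N=S^{n-2}$ if $n\geq 3$, let $N$ be a point if $n=2$, and call
$A=[0,1]\times N$ the annulus.


\section{Sheaves of Fields}
\label{sec.fields}

\begin{defn}
A \emph{sheaf of fields} $\Fa$ is a contravariant functor from the category of
$n$-manifolds without boundary and orientation preserving open embeddings to sets,
whose restriction to the open subsets of each manifold is a sheaf.
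Elements of $\Fa (V)$ are called \emph{fields} on $V$.
\end{defn}

The solutions of any diffeomorphism invariant system of differential equations and
inequalities form a sheaf of fields. So do foliations, maps with prescribed
singularities, and stratifications with prescribed local models. By the sheaf axiom,
fields can be pulled back along orientation preserving local diffeomorphisms.

For a compact $n$-manifold $W$, we attach an external collar and let $\Fa (W)$ be the
set of germs of fields along $W$. For a compact $(n-1)$-manifold $M$, possibly with
boundary, $\Fa (M)$ is the set of germs of fields on $\real \times M$ along
$0\times M$. There is a restriction map $\Fa (W)\to \Fa (\partial W)$, where the real
coordinate increases outward. A germ along a hypersurface can be read from either side,
so we need not distinguish incoming from outgoing boundary. Fields on two manifolds
glue if their germs agree along the common boundary. This is the smooth version,
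with collars, of a system of fields in \cite[Section 5]{banagl}.

Let $\bool = \{ 0,1 \}$ be the Boolean semiring. The \emph{state sum} of $W$ at
$f\in \Fa (\partial W)$ is
\[ Z_W (f) = \sum_{F\in \Fa (W),~ F|_{\partial W}=f} 1 \in \bool. \]
We say that $f$ is \emph{fillable} if $Z_W (f)=1$. For any other nonzero complete
ground semiring and any action, the state sum of \cite{banagl} is a sum of nonzero
terms over the same index set, taken in a zerosumfree monoid. Hence it is nonzero
precisely on the fillable germs.

Let $\psi$ be a germ of a diffeomorphism of $\real \times \partial W$ which preserves
$\partial W$ and its two sides, and whose restriction to $\partial W$ is isotopic to the
identity. By the uniqueness of collars, $\psi$ extends over $W$. So $f$ is fillable if and
only if $\psi^\ast f$ is. We call such a change of $f$ a \emph{reparametrization}.

For closed $M$ and $f,g\in \Fa (M)$, write $f\to g$ if some field on $[0,1]\times M$ has
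germ $f$ along $0\times M$ and germ $g$ along $1\times M$. This relation is called
\emph{concordance}. It is transitive, and attaching a cylinder shows that a successor of
a fillable germ is fillable. The cylinder acts on subsets $S\subset \Fa (M)$ by the
projection
\[ \pi_M (S) = \{ g ~|~ f\to g \text{ for some } f\in S \}. \]
Its image $\ovz (M)$, the \emph{reduced state module}, contains all state sums; compare
\cite[Section 9]{banagl}. If concordance is symmetric, then it is an equivalence relation,
because every germ has a successor. In this case the cylinder acts as the identity
on the set of concordance classes, as Atiyah's axioms require.

\begin{defn} \label{def.order}
Let $M$ be a compact $(n-1)$-manifold. Germs $a,b\in \Fa (M)$ are \emph{coterminal} if they
agree near $\partial M$. For coterminal $a,b$ we write $a\preceq b$ if the following holds.
For every compact $n$-manifold $W$, every orientation preserving embedding
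$M\subset \partial W$ and every fillable $f\in \Fa (\partial W)$ with $f|_M =a$, the germ
obtained from $f$ by replacing $a$ with $b$ is fillable.
The equivalence classes of the preorder $\preceq$ are the \emph{states} on $M$.
The sheaf $\Fa$ is \emph{finite-state} if for every $M$, each coterminality class
contains only finitely many states.
\end{defn}

This is the analog of the syntactic preorder of a formal language, and finite-state
sheaves are the analog of regular languages.

\begin{lemma} \label{lem.predecessor}
Let $M$ be embedded in a closed $(n-1)$-manifold $M'$ and let $a\preceq b$ in $\Fa (M)$.
Suppose that $f\in \Fa (M')$ restricts to $a$, and let $g$ be obtained from $f$ by
replacing $a$ with $b$. Then there is an $h$ with $h\to f$ and $h\to g$.
\end{lemma}
\begin{proof}
Represent $f$ by a field near $[-\epsilon,0]\times M'$ and let $h$ be its germ along
$\{ -\epsilon \} \times M'$. Apply Definition \ref{def.order} to
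$W=[-\epsilon,0]\times M'$.
\end{proof}


\section{Formal Fields}
\label{sec.formal}

Let $\Phi$ be a space with an action of $\GL$. For an $n$-manifold $V$, let $\Sec_\Phi (V)$
be the space of sections of the bundle with fiber $\Phi$ that is associated to the
oriented frame bundle of $V$. For an $(n-1)$-manifold $M$ we use the frame bundle of
$\real \oplus TM$. Such sections are tangential structures, that is, lifts of the
classifying map of the tangent bundle along the fibration over $BSO(n)$ determined
by $\Phi$.

A sheaf of fields determines such a space. Let $\Gamma$ be the \'etale groupoid whose
objects are the germs of fields at points of $\real^n$, and whose arrows are the germs of
orientation preserving diffeomorphisms of $\real^n$ carrying one field germ to another.
The derivative defines an oriented $n$-plane bundle $\nu$ over the classifying space
$B\Gamma$. Let $\Phi = \Phi (\Fa)$ be the oriented frame bundle of $\nu$, and write
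$\Sec$ for $\Sec_\Phi$. Elements of $\Sec (V)$ are bundle maps $TV\to \nu$. We call them
\emph{formal fields}. Read in charts, a field $F$ on $V$ is a $\Gamma$-structure with
normal bundle $TV$. It therefore has a class $[F]\in \pi_0 \Sec (V)$, compatible with
restrictions. Likewise a germ $f\in \Fa (M)$ has a class $[f]\in \pi_0 \Sec (M)$, and
$f\to g$ implies $[f]=[g]$.

\begin{defn}
The sheaf $\Fa$ satisfies the \emph{$h$-principle} if for every compact $n$-manifold $W$,
a germ $f\in \Fa (\partial W)$ is fillable as soon as $[f]$ lies in the image of
$\pi_0 \Sec (W)\to \pi_0 \Sec (\partial W)$.
\end{defn}

The condition on $[f]$ is always necessary. For closed $W$, the definition says that $W$
carries a field if it carries a formal field. We shall use Haefliger's classification of
$\Gamma$-foliations on open manifolds \cite{haefliger1}, \cite{haefliger2}, in the case
where the leaves are points.

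\begin{thm} \label{thm.haefliger}
(Haefliger.) Let $V$ be an $n$-manifold without boundary and without compact components.
\begin{enumerate}
\item[(a)] Every element of $\pi_0 \Sec (V)$ is the class of a field.
\item[(b)] If $[F_0]=[F_1]$, then $F_0$ and $F_1$ are integrably homotopic. That is, there is a
$\Gamma$-foliation of codimension $n$ on $V\times [0,1]$, transverse to all slices
$V\times \{ u \}$, which induces fields $F_u$ on these slices interpolating between
$F_0$ and $F_1$.
\end{enumerate}
\end{thm}

The space of objects of our $\Gamma$ need not be Hausdorff or second countable. This
does not affect Haefliger's proof. That proof applies the Gromov--Phillips transversality
theorem to the foliated microbundle of the underlying codimension $n$ Haefliger
structure. A $\Gamma$-structure only adds a transverse field to this foliation
near the zero section, and the field is pulled back along the transverse maps.

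\begin{defn}
We call $\Fa$ \emph{reversible} if it has the following property. Let $M$ be a boundary
component of a compact $n$-manifold $W$, fix germs on the other boundary components, and
let $F$ be a field on $\real \times M$. If the germ of $F$ along $1\times M$ is fillable,
then so is its germ along $0\times M$.
\end{defn}

For a smooth function $\phi$ on $M$, let $F_\phi \in \Fa (M)$ denote the germ of $F$
along the graph of $\phi$, transported to $0\times M$ by the shear
$(t,x)\mapsto (t+\phi (x),x)$. For every sheaf of fields,
\begin{equation} \label{equ.push}
\text{if } \phi \leq \psi \text{ and } F_\phi \text{ is fillable, then }
F_\psi \text{ is fillable,}
\end{equation}
since the region between the two graphs can be attached to $W$.

\begin{prop} \label{prop.reversible}
A reversible sheaf of fields satisfies the $h$-principle.
\end{prop}
\begin{proof}
Keep $W$, $M$ and the germs on the other components fixed. If $\phi <\psi$, a fiberwise
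diffeomorphism of $\real \times M$ carries $0\times M$ and $1\times M$ to the graphs of
$\phi$ and $\psi$. So $F_\phi$ is fillable if and only if $F_\psi$ is. Any two functions
lie below a third, hence the fillability of $F_\phi$ does not depend on $\phi$.

Now let $f,g\in \Fa (M)$ have the same class. Represent them by fields on $\real \times M$
and join these by an integrable homotopy $F^u$, $0\leq u\leq 1$. The leaves of the
foliation are arcs transverse to the slices. Since $M$ is compact, following these arcs
shows that for $u$ near $u_0$, the germ of $F^u$ along $0\times M$ is the pullback of
$F^{u_0}$ under an embedding close to the inclusion. Up to reparametrization it is thus
$(F^{u_0})_\phi$ for some $\phi$. Consequently its fillability is locally constant
in $u$, and $f$ is fillable if and only if $g$ is. Changing one boundary component at a
time, we conclude that the fillability of $f\in \Fa (\partial W)$ depends only on $[f]$.

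Suppose that $[f]$ is the restriction of $\xi \in \pi_0 \Sec (W)$. We may assume that $W$ is
connected. If $\partial W\not= \varnothing$, Theorem \ref{thm.haefliger}(a) gives a field
on $W$ in the class $\xi$. Its boundary germ is fillable and has class $[f]$, so $f$ is
fillable. If $W$ is closed, write $W=D^n \cup W_0$ and choose a field on $D^n$ in the class
$\xi|_{D^n}$. The class of its boundary germ extends over $W_0$. By the previous case the
germ itself extends over $W_0$, and the two fields glue.
\end{proof}


\section{Immersed Curves in a Disc}
\label{sec.curves}

No fields occur in this section. Let $Q$ be an open subset of $\real^2$ diffeomorphic to a
disc. A \emph{curve} is an immersion of a compact interval into $Q$, taken up to
orientation preserving change of parameter. Two curves are \emph{coterminal} if they
coincide near their initial points and near their final points. Juxtaposition denotes
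concatenation, which we use only when the result is smooth. We write $\rot \gamma$ for
the total angle through which the tangent of $\gamma$ turns.

An \emph{elementary push} replaces an interior arc $\gamma_0$ of a curve by an arc
$\delta_0$, where $\gamma_0$ and $\delta_0$ are the two sides of an immersed disc lying
to the left of $\gamma_0$ and to the right of $\delta_0$. The new curve is required to
be smooth. We write $\gamma \leq \delta$ if $\delta$ is obtained from $\gamma$ by finitely
many elementary pushes. Then $\gamma$ and $\delta$ are coterminal and
$\rot \gamma = \rot \delta$. The relation $\leq$ is transitive and is preserved when both
curves are inserted into a longer curve. A reflection of the plane reverses $\leq$, so
each statement below has a dual.

\begin{lemma} \label{lem.confluence}
(Confluence.)
If $\gamma \leq \delta_1$ and $\gamma \leq \delta_2$, then there is a curve $\delta$ with
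$\delta_1 \leq \delta$ and $\delta_2 \leq \delta$.
\end{lemma}
\begin{proof}
The finitely many pushes involved leave a neighborhood of the ends of $\gamma$ untouched.
Choose oriented coordinates $(s,t)$ on an immersed tubular neighborhood of $\gamma$, defined
on a neighborhood of $[-7,7]\times [-3,3]$, such that $\gamma$ is the segment from $(-7,0)$ to
$(7,0)$ and the pushes affect only the interior of the segment $m$ from $(-1,0)$ to
$(1,0)$. Thus
\[ \gamma = \ell m r,\quad \delta_i = \ell m_i r,\quad m\leq m_i, \]
where $\ell$ and $r$ are the left and right parts of $\gamma$.
We describe curves in these coordinates as polygons, with the corners to be rounded.
Let $r'$ have the vertices
\[ (1,0),~ (2,0),~ (2,3),~ (6,3),~ (6,0),~ (7,0), \]
and let $w$ have the vertices
\begin{gather*}
(1,0),~ (4,0),~ (4,1),~ (3,1),~ (3,-1),~ (-5,-1),~ (-5,2), \\
(5,2),~ (5,-1),~ (-3,-1),~ (-3,1),~ (-4,1),~ (-4,0),~ (-1,0).
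\end{gather*}
Clearly $r\leq r'$. We claim that also
\begin{equation} \label{equ.doodle}
r\leq w m r'.
\end{equation}
Take the disjoint union of the seven rectangles
\begin{gather*}
[4,6]\times [0,3],\quad [2,4]\times [1,3],\quad [2,3]\times [0,1],\quad
[-5,3]\times [-1,0], \\
[-5,-4]\times [0,1],\quad [-5,5]\times [1,2],\quad [-3,5]\times [-1,1],
\end{gather*}
and glue each one to the next in this list along the segment in which the two meet.
The result is an immersed disc. Its boundary consists of the arc $[4,6]\times 0$ of $r$
and of the path
\[ (4,0),~ (4,1),~ (3,1),~ \ldots,~ (-4,1),~ (-4,0),~ (2,0),~ (2,3),~ (6,3),~ (6,0), \]
where the dots stand for the vertices of $w$. This is the part of $wmr'$ that differs
from $r$, which proves (\ref{equ.doodle}).

The reflection $s\mapsto -s$, followed by reversal of direction, preserves $\leq$. It fixes
$m$ and $w$, takes $r$ to $\ell$, and takes $r'$ to a curve $\ell'$. Hence
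$\ell \leq \ell'$ and $\ell \leq \ell' m w$. Put $\delta = \ell' m_1 w m_2 r'$. Then
\[ \delta_1 = \ell m_1 r \leq \ell' m_1 (w m r') \leq \delta, \qquad
   \delta_2 = \ell m_2 r \leq (\ell' m w) m_2 r' \leq \delta. \qedhere \]
\end{proof}

The proof exhibits one curve that bounds two different immersed discs, a phenomenon
known from an example of J. Milnor; see \cite{poenaru}.

\begin{prop} \label{prop.directed}
Coterminal curves $\gamma, \delta$ with $\rot \gamma = \rot \delta$ have a common upper
bound and a common lower bound with respect to $\leq$.
\end{prop}
\begin{proof}
By the relative form of the Whitney--Graustein theorem \cite{smale}, there is a regular
homotopy from $\gamma$ to $\delta$ that is stationary near the ends. Subdivide it into curves
$\gamma = \gamma_0, \ldots, \gamma_k =\delta$ such that each $\gamma_{i+1}$ is the graph of a
small function $u_i$ in a tubular neighborhood of $\gamma_i$. Choose a function that exceeds
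$\max (0,u_i)$ on an open interval containing the support of $u_i$ and vanishes elsewhere,
in particular near the ends. Its graph is a common upper bound $v_i$ of $\gamma_i$ and
$\gamma_{i+1}$. If $v$ is a common upper bound of $\gamma_0$ and $\gamma_i$, then
Lemma \ref{lem.confluence} provides a common upper bound of $v$ and $v_i$, hence of
$\gamma_0$ and $\gamma_{i+1}$. Induction on $i$ gives the upper bound, and the lower bound
is dual.
\end{proof}

The last lemma is the thin neighborhood argument familiar from immersion theory. It says
that the outcome of a push can be prescribed arbitrarily, provided that one arc
is left free.

\begin{lemma} \label{lem.strip}
Let $\gamma$ be a curve and $p,q$ interior points of $\gamma$, in this order. Let $P$ be a
curve that follows $\gamma$ up to $p$, leaves it there to the left, and then continues
arbitrarily. Let $P'$ be a curve that starts arbitrarily, reaches $\gamma$ from the left
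at $q$, and follows it to the end. Then there is a curve $X$ with
\[ \gamma \leq PXP'. \]
If ``left'' is replaced by ``right'', there is a curve $X$ with $PXP' \leq \gamma$.
\end{lemma}
\begin{proof}
Take a disc $D$ with a lower and an upper side, which near its two corners is a copy of the
region between $\gamma$ and $P$, respectively $P'$. Let $\Lambda \subset \partial D$ be the
union of the lower side with an initial and a final segment of the upper side, the two
segments being disjoint. Map the lower side to the arc of $\gamma$ from $p$ to $q$, the
initial segment to the part of $P$ after $p$, and the final segment to the part of $P'$
before $q$. This map extends to an orientation preserving immersion of a neighborhood $U$
of $\Lambda$ in $D$. As $\Lambda$ is a proper arc of $\partial D$, there is an embedding
$D\to U$ which is the identity near $\Lambda$. The composition immerses $D$ in $Q$. Let $X$
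be the image of the remaining part of the upper side. The second statement is dual.
\end{proof}


\section{The Dichotomy}
\label{sec.dichotomy}

Let $\Fa$ be a sheaf of fields and let $Q=J\times \real$, where $J$ is an open interval
containing $[0,1]$. We identify $Q\times N$ with $\real \times (J\times N)$ by moving the
second coordinate to the front, and orient it accordingly. Fix a field $G$ on $Q\times N$.

A curve $\gamma: [0,1]\to Q$ extends to a local diffeomorphism
$(s,t)\mapsto \gamma (s)+t\,\mathbf{n}(s)$, where $\mathbf{n}$ is the left unit normal.
Multiplying by $N$ and pulling back $G$, we obtain a germ $G_\gamma \in \Fa (A)$. We give
coterminal curves the same parameter near their ends, so that they define coterminal germs.
A change of parameter away from the ends is a reparametrization and does not affect the
state of $G_\gamma$. Write $\gamma \preceq \delta$ for $G_\gamma \preceq G_\delta$. Then
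\begin{equation} \label{equ.monotone}
\gamma \leq \delta \quad \text{implies} \quad \gamma \preceq \delta.
\end{equation}
Indeed, suppose that $G_\gamma$ occurs in the boundary of a field on $W$, and that $D$ is the
immersed disc of an elementary push of $\gamma$. Attach $D\times N$ to $W$ and equip it
with the pullback of $G$. The new manifold is diffeomorphic to $W$, and its boundary
germ contains $G_\delta$ in place of $G_\gamma$. Moreover,
\begin{equation} \label{equ.context}
\gamma \preceq \delta \quad \text{implies} \quad P\gamma P' \preceq P\delta P',
\end{equation}
as one sees by applying Definition \ref{def.order} to a smaller annulus.

We say that $\Fa$ satisfies the \emph{ascending chain condition} if there is no infinite
strictly ascending sequence of coterminal germs in $(\Fa (A),\preceq)$. The
\emph{descending chain condition} is defined in the same way.

\begin{prop} \label{prop.undo}
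Suppose that $\Fa$ satisfies the ascending or the descending chain condition.
Let $a$ and $b$ be the graphs in $Q$ of smooth functions $\alpha, \beta$ on $[0,1]$ which
vanish outside an interval $(s_0,s_1)$, where $0<s_0 <s_1 <1$. Assume that
$\beta <\alpha$ on $(s_0, s_0 +\epsilon]$ and on $[s_1 -\epsilon, s_1)$ for some small
$\epsilon >0$. Then $b\preceq a$.
\end{prop}

No assumption is made on the relative position of the two graphs in the middle
of the interval. In our application $a$ lies far below $b$ there.

\begin{proof}
Assume first the ascending chain condition. Fix any curve in $Q$ and let $\mathcal{C}$ be the
set of curves that are coterminal with it and have the same rotation angle. Choose a
$\preceq$-maximal element $T$ of $\mathcal{C}$. Given $X\in \mathcal{C}$,
Proposition \ref{prop.directed} provides $U\in \mathcal{C}$ with $X\leq U$ and $T\leq U$. By
(\ref{equ.monotone}) and maximality, $U\preceq T$. Therefore
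\begin{equation} \label{equ.greatest}
X\preceq T \quad \text{for all } X\in \mathcal{C}.
\end{equation}

Let $P$ be a curve which begins as the graph of $(\alpha +\beta)/2$ over
$[0,s_0 +\epsilon]$ and is then continued so that $PT$ is defined. Let $P'$ be the graph of
$(\alpha +\beta)/2$ over $[s_1 -\epsilon,1]$. The curve $P$ leaves $a$ to the right and
leaves $b$ to the left. Likewise $P'$ reaches $a$ from the right and $b$ from the left.
Lemma \ref{lem.strip}, applied to $a$ and the curves $PT$ and $P'$, yields a curve $Y$ with
\[ PTYP' \leq a. \]
Now keep $P$ and $YP'$, and discard $T$ except for short pieces at its two ends.
Lemma \ref{lem.strip}, applied to $b$, yields a curve $X$, coterminal with $T$, such that
\[ b\leq PXYP'. \]
Since $\rot a = \rot b =0$ and pushes preserve the rotation angle, $\rot X = \rot T$. So
$X\in \mathcal{C}$. By (\ref{equ.monotone}), (\ref{equ.context}) and (\ref{equ.greatest}),
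\[ b \preceq PXYP' \preceq PTYP' \preceq a. \]

Under the descending chain condition, take $T$ to be minimal in $\mathcal{C}$. Common lower
bounds show that $T\preceq X$ for all $X\in \mathcal{C}$. Choose first $Y$ with
$b\leq PTYP'$, and then $X$, coterminal with $T$, with $PXYP' \leq a$. Again
$X\in \mathcal{C}$, and $b\preceq PTYP' \preceq PXYP' \preceq a$.
\end{proof}

\begin{thm} \label{thm.main}
(Dichotomy.)
For a sheaf of fields $\Fa$ in dimension $n\geq 2$, the following are equivalent.
\begin{enumerate}
\item $\Fa$ satisfies the $h$-principle.
\item Concordance is symmetric on every closed $(n-1)$-manifold.
\item The preorder $\preceq$ is symmetric on every compact $(n-1)$-manifold.
\item $\Fa$ satisfies the ascending chain condition.
\item $\Fa$ satisfies the descending chain condition.
\end{enumerate}
In particular, every finite-state sheaf of fields satisfies the $h$-principle.
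\end{thm}
\begin{proof}
Assume (1). If $f\to g$, then $[f]=[g]$, so there is a formal field on the cylinder from
$[g]$ to $[f]$. Hence $g\to f$, which is (2). Next let $a\preceq b$, let $g$ be a fillable
germ containing $b$, and let $f$ be obtained from $g$ by replacing $b$ with $a$.
Lemma \ref{lem.predecessor} gives $[f]=[g]$, so $f$ is fillable. This proves (3), and
(3) implies (4) and (5).

By Proposition \ref{prop.reversible}, it remains to show that each of (2), (4) and (5)
implies reversibility. For (2) this follows by attaching a cylinder. Assume (4) or (5).
Let $M$ be a boundary component of $W$, fix germs on the other components, and let $F$ be a
field on $\real \times M$. Call a smooth function $\lambda \geq 0$ on $M$ \emph{annular} if,
for some orientation preserving embedding $A\subset M$, it is supported in the interior of
$A$ and depends only on the coordinate $s\in [0,1]$. We claim:
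\begin{equation} \label{equ.annular}
\text{if } F_\phi \text{ is fillable and } \lambda \text{ is annular, then }
F_{\phi -\lambda} \text{ is fillable.}
\end{equation}
After a shear we may assume that $\phi =0$. Extend the embedding of $A$ to $J\times N$ and
let $G$ be the restriction of $F$ to $Q\times N$. Choose an interval $(s_0,s_1)$, with
$0<s_0 <s_1 <1$, that contains the support of $\lambda$, and an annular function $\eta$ which is
positive exactly on this interval. A filling of $F_0$ agrees with $F$ on a neighborhood of
$0\times M$. If $\eta$ is small enough, we can remove the region between the graphs of
$-\eta$ and $0$ from this filling. Thus $F_{-\eta}$ is fillable. The functions
$\alpha = -\lambda$ and $\beta = -\eta$ satisfy the hypotheses of
Proposition \ref{prop.undo}, because $\lambda$ vanishes near $s_0$ and $s_1$. Hence the part
of $F_{-\eta}$ over $A$ can be replaced by that of $F_{-\lambda}$ without destroying
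fillability. Outside $A$ the two germs agree. This proves (\ref{equ.annular}).

Every point of $M$ lies in the interior of an embedded annulus. By compactness there are
annular functions $\lambda_1, \ldots, \lambda_k$ with $\lambda_1 +\cdots +\lambda_k \geq 1$.
If $F_1$ is fillable, then $k$ applications of (\ref{equ.annular}) show that
$F_{1-\lambda_1 -\cdots -\lambda_k}$ is fillable. By (\ref{equ.push}), so is $F_0$.
\end{proof}


\section{Finitely Generated State Modules}
\label{sec.finite}

Any $\GL$-space $\Psi$ defines a Boolean theory $Z^\Psi$. Its set of states on a closed
manifold $M$ is $\pi_0 \Sec_\Psi (M)$, and $Z^\Psi_W (\xi)=1$ if and only if $\xi$ extends
over $W$. If $\Fa$ satisfies the $h$-principle and $\Phi = \Phi (\Fa)$, then
\begin{equation} \label{equ.sigma}
Z_W (f) = Z^\Phi_W ([f]), \qquad \ovz (M)\cong \bool^{\pi_0 \Sec (M)}.
\end{equation}
The first formula restates the definition. For the second, note that $f\to g$ is now
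equivalent to $[f]=[g]$, and that every class contains a germ by
Theorem \ref{thm.haefliger}(a). In particular the reduced state modules are free, and they
are multiplicative under disjoint union. We shall determine when they are finitely
generated. This requires a fact from group theory, for which we include a proof.

\begin{lemma} \label{lem.group}
Let $H$ be a group which, for every $r\geq 1$, has only finitely many orbits on $H^r$ under
simultaneous conjugation. Then $H$ is finite.
\end{lemma}
\begin{proof}
Given $h_1, \ldots, h_r$, the tuples $(h_1,\ldots,h_r,h)$ with
$h\in \langle h_1, \ldots, h_r \rangle$ are pairwise nonconjugate. So $H$ is locally finite
and has finite exponent. It has finitely many conjugacy classes and hence finitely many
normal subgroups. Let $K$ be the smallest normal subgroup of finite index. Then $K$ has no
proper subgroup of finite index, and it too has finitely many conjugacy classes.

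If $H$ is infinite, then $K\not= 1$ has a maximal proper normal subgroup. The quotient is
an infinite simple locally finite group of finite exponent. Such a group contains a
countably infinite simple subgroup, and the latter has finite simple sections of arbitrarily
large order by a theorem of O. Kegel; see \cite[4.4, 4.5]{kegelwehrfritz}. But by the
classification of finite simple groups and \cite{jones}, only finitely many finite simple
groups have exponent dividing a given number. This is a contradiction.
\end{proof}

\begin{thm} \label{thm.finite}
(Finiteness.)
Let $n\geq 3$ and let $\Fa$ satisfy the $h$-principle. Then $\ovz (M)$ is finitely generated
for all closed $M$ if and only if $\pi_k \Phi (\Fa)$ is finite for $0\leq k\leq n-1$ and
all base points.
\end{thm}
\begin{proof}
By (\ref{equ.sigma}), $\ovz (M)$ is finitely generated if and only if $\pi_0 \Sec (M)$ is
finite. If the homotopy groups are finite, this holds by obstruction theory.

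Conversely, let $V\subset \real^n$ be a compact domain whose inclusion
$\partial V\subset V$ has a right homotopy inverse. The standard framing identifies
$\Sec (V)$ with $\Map (V,\Phi)$ and $\Sec (\partial V)$ with $\Map (\partial V,\Phi)$. Hence
the set $[V,\Phi]$ of free homotopy classes injects into $\pi_0 \Sec (\partial V)$ and is
finite. Taking $V=D^n$ shows that $\pi_0 \Phi$ is finite. Fix a component and let $H$ be its
fundamental group. Since $n\geq 3$, we may take $V$ to be a ball with $r$ one-handles.
This shows that $H$ has finitely many orbits on $H^r$, so $H$ is finite by
Lemma \ref{lem.group}. Finally take $V=S^k \times D^{n-k}$, $2\leq k\leq n-1$. Then
$\pi_k \Phi$ has finitely many $H$-orbits and is therefore finite.
\end{proof}

A space is called \emph{$\pi$-finite} if it has finitely many components, its homotopy
groups are finite, and almost all of them vanish. For $\pi$-finite $\Psi$, Quinn's finite
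total homotopy theory \cite{quinn}, in the version with tangential structures of
\cite{rsp}, is a TFT in the sense of Atiyah. Its state space on $M$ has the basis
$\pi_0 \Sec_\Psi (M)$. Its matrix entries are sums, over the components of $\Sec_\Psi (W)$
with given boundary classes, of alternating products of orders of homotopy groups.
These are nonnegative rational numbers, and $Z^\Psi$ records which of them are nonzero.
We say that $Z^\Psi$ is the \emph{support} of Quinn's theory.

\begin{cor} \label{cor.classification}
(Classification.)
Let $\Fa$ be a sheaf of fields in dimension $n\geq 3$. Suppose that
\begin{enumerate}
\item[(a)] $\Fa$ is finite-state, or that
\item[(b)] on every closed $(n-1)$-manifold, concordance is an equivalence relation with
finitely many classes.
\end{enumerate}
Then the Boolean theory of $\Fa$ is the support of Quinn's theory for a $\pi$-finite space
$\Psi$ with $\pi_k \Psi =0$ for $k\geq n$. That is, the concordance classes on $M$ are in
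natural bijection with $\pi_0 \Sec_\Psi (M)$, and $Z_W = Z^\Psi_W$ under these bijections.
Conversely, for every $\pi$-finite $\GL$-space $\Psi$, the theory $Z^\Psi$ arises from a
sheaf that satisfies both (a) and (b).
\end{cor}
\begin{proof}
In either case the $h$-principle holds by Theorem \ref{thm.main}, and the concordance
classes on $M$ are the elements of $\pi_0 \Sec (M)$. This set is finite. In case (b) that is
assumed. In case (a), germs with different classes belong to different states by
Lemma \ref{lem.predecessor}. So Theorem \ref{thm.finite} applies.

Let $\Psi$ be the fiber of the fiberwise Postnikov $(n-1)$-truncation of
$B\Gamma \to BSO(n)$. It is $\pi$-finite, and the homotopy fibers of $\Phi \to \Psi$ are
$(n-1)$-connected. Since $\dim M=n-1$, the map
$\pi_0 \Sec_\Phi (M)\to \pi_0 \Sec_\Psi (M)$ is bijective. Since $\dim W=n$, a section over
$\partial W$ extends over $W$ if and only if its image does. Thus $Z^\Phi = Z^\Psi$. The
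converse is shown in Section \ref{ssec.sigma}.
\end{proof}

Thus the Boolean path integral of a finite-state sheaf, which is defined without any measure,
is always the support of a path integral with positive rational weights.

\begin{remark}
Theorem \ref{thm.finite} fails for $n=2$. Take continuous maps to $BH$ as fields, where $H$ is
an infinite group with finitely many conjugacy classes.
\end{remark}


\section{Application: Exotic Smooth Structures}
\label{sec.exotic}

Call closed $n$-manifolds $W,W'$ \emph{tangentially equivalent} if there is a homotopy
equivalence $\phi: W\to W'$ with $\phi^\ast TW' \cong TW$ as oriented vector bundles.
Then $\Sec_\Phi (W)$ and $\Sec_\Phi (W')$ are homotopy equivalent for every $\Phi$.

\begin{cor} \label{cor.exotic}
Let $W$ and $W'$ be tangentially equivalent closed $n$-manifolds. This includes the
following cases:
\begin{enumerate}
\item[(a)] $W$ and $W'$ are homotopy spheres;
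\item[(b)] $W$ and $W'$ are connected $4$-manifolds related by an orientation preserving
homotopy equivalence, for instance by a homeomorphism.
\end{enumerate}
If a sheaf of fields has $Z_W \not= Z_{W'}$, then its concordance relation is not symmetric,
and its states on the annulus contain both an infinite ascending and an infinite
descending chain.
\end{cor}
\begin{proof}
Both manifolds carry a formal field or neither does. So the $h$-principle fails, and
Theorem \ref{thm.main} applies. The tangent bundle of a homotopy sphere pulls back to that of
$S^n$ under a homotopy equivalence of degree one \cite{raypedersen}, which gives (a).
An oriented $4$-plane bundle over a closed connected oriented $4$-manifold is determined
by $w_2$, the Euler class and $p_1$ \cite{doldwhitney}. For the tangent bundle these are
oriented homotopy invariants, by the Wu formula and the signature theorem. This gives (b).
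\end{proof}

So the two liberties granted to positive TFTs are forced on any Boolean theory of local
fields that is to tell such manifolds apart. It must have infinitely many states, and
its cylinders must propagate irreversibly.


\section{Examples}
\label{sec.examples}

The first example completes the proof of Corollary \ref{cor.classification}. The next three
lie on the rigid side of the dichotomy, and the last one shows that the assumption
$n\geq 2$ is needed.

\subsection{The Sigma Model TFT}
\label{ssec.sigma}

Let $\Psi$ be a $\GL$-space and let $\Fa (V)$ be the underlying set of $\Sec_\Psi (V)$. By the
homotopy extension property, a germ along $\partial W$ is fillable if and only if the
homotopy class of its restriction to $\partial W$ extends over $W$. So the Boolean theory of
$\Fa$ is $Z^\Psi$, and concordance is homotopy. Coterminal germs on $M$ whose restrictions to
$M$ are homotopic relative to $\partial M$ define the same state. If $\Psi$ is $\pi$-finite,
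there are finitely many such homotopy classes, and $\Fa$ is finite-state. For $\Psi =BH$,
with $H$ finite and $\GL$ acting trivially, one obtains the support of the untwisted theory of
Freed and Quinn.

\subsection{The Volume TFT}

Let $\Fa (V)$ consist of the $(n-1)$-forms $\eta$ with $d\eta >0$. On a connected manifold
$W$, a germ $\eta$ is fillable if and only if $\int_{\partial W} \eta >0$. Necessity is
Stokes' theorem. For sufficiency, extend $d\eta$ to a volume form with this total integral
and use $H^n (W,\partial W;\real)\cong \real$. It follows that for coterminal germs on a
connected manifold $M$,
\[ a\preceq b \quad \text{if and only if} \quad \int_M a \leq \int_M b. \]
The states on the annulus with given ends form a copy of the ordered real line. Both chains
predicted by Theorem \ref{thm.main} are visible here.

\subsection{A Twisted Volume TFT}

Let $\Fa (V)$ consist of the pairs $(\theta,\eta)$ of a closed $1$-form and an $(n-1)$-form
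with $d\eta +\theta \wedge \eta >0$. Let $M$ be closed and connected. Concordant germs on $M$
have the same class $[\theta]\in H^1 (M;\real)$. If $[\theta]\not= 0$, then the twisted
cohomology of the cylinder relative to its boundary vanishes in degree $n$, and any two
germs with this class are concordant. If $\theta =dh$, put $I=\int_M e^h \eta$, which is
defined up to a positive factor. On the cylinder, the additive constants in $h$ at the two
ends can be chosen independently. So $f\to g$ if and only if $cI(g)>I(f)$ for some $c>0$,
a condition that depends only on the two signs. Thus strict chains of concordances on a
given closed manifold have bounded length, but concordance is not symmetric.
The chain condition on the annulus cannot be replaced by a chain condition on
closed manifolds.

\subsection{The Round TFT}

Let $\Fa (V)$ be the set of Riemannian metrics of constant curvature $1$. A closed simply
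connected manifold carries such a field only if it is diffeomorphic to $S^n$. This theory
therefore distinguishes the standard sphere from every exotic one, and
Corollary \ref{cor.exotic} applies in each dimension in which exotic spheres exist.
Similarly, there are homeomorphic closed $4$-manifolds of which only one is symplectic
\cite{taubes}. Hence the sheaf of symplectic forms in dimension four violates all five
conditions of Theorem \ref{thm.main}.

\subsection{An Irreversible Automaton}

On oriented $1$-manifolds, let the fields be the locally nondecreasing functions with values
in $\{ 0,1 \}$. There are finitely many germs at a point. The constant germ $0$ is concordant
to the constant germ $1$, but not conversely. This is a finite automaton that is not
reversible. Theorem \ref{thm.main} shows that no finite-state sheaf behaves in this way once
there is a second dimension in which hypersurfaces can turn around.


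\end{document}
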